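\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.02in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ctop}{c_{\mathrm{top}}}

\title[Zero-locus volume models]{Zero-locus volume models for skew Schur
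and skew Schur $P/Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen-Dang proved that the factorial normalizations
\[
 \cN(s_{\lambda/\mu}),\qquad \cN(P_{\lambda/\mu}),\qquad \cN(Q_{\lambda/\mu})
\]
are realizable volume polynomials, with smooth models.  We give a shorter and
more elementary proof.  In each case the model is a component of the zero locus
of a general section of a globally generated bundle, and its intersection
numbers are found by extracting one coefficient from an alternating sum.  The
proof uses no Richardson varieties, no Schubert classes, no theorem on operators
preserving volume polynomials, and no resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The coefficients of a skew Schur polynomial $s_{\lambda/\mu}$ count semistandard
tableaux by content.  For strict partitions, the coefficients of
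$P_{\lambda/\mu}$ and $Q_{\lambda/\mu}$ count marked shifted tableaux; see
Macdonald~\cite[Sections~I.5 and~III.8]{Macdonald}.  One way to obtain
inequalities among these numbers is to exhibit them as intersection numbers of
divisors on a single irreducible variety.

Let $\cN$ be the linear operator sending $x^\alpha$ to
$x^\alpha/(\alpha_1!\cdots\alpha_n!)$.  Following
Grund--Huh--Micha\l ek--S\"uss--Wang~\cite[Definition~1.1]{GHMSW}, we call
\[
 \frac{\kappa}{d!}\int_Z(x_1H_1+\cdots+x_nH_n)^d
\]
a \emph{realizable volume polynomial over $\C$} whenever $\kappa\in\Q_{\geq0}$
and the $H_k$ are semiample Cartier divisors on an irreducible complex
projective variety $Z$ of dimension $d$.  Such polynomials are Lorentzian, by
Br\"and\'en--Huh~\cite[Theorem~4.6]{BH}.
Huh--Matherne--M\'esz\'aros--St.~Dizier realized $\cN(s_\lambda)$ in this way and
conjectured that $\cN(s_{\lambda/\mu})$ and $\cN(P_\lambda)$ are
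Lorentzian~\cite[Theorem~3, Conjectures~19 and~20]{HMMSD}.

\subsection{Main result}

Both conjectures follow from the next theorem, due to
Nguyen-Dang~\cite[Theorem~1.1]{ND}.  Our purpose is to simplify its proof.

\begin{theorem}[Volume realization; Nguyen-Dang]\label{thm:main}
For every $n\geq1$, every ordinary skew shape $\theta$, and every strict skew
shape $\vartheta$, each of
\[
 \cN(s_\theta(x_1,\ldots,x_n)),\qquad
 \cN(P_\vartheta(x_1,\ldots,x_n)),\qquad
 \cN(Q_\vartheta(x_1,\ldots,x_n))
\]
is a realizable volume polynomial over $\C$.  Each nonzero one is realized by
semiample divisors on a smooth irreducible projective variety.
\end{theorem}

The ordinary case is Theorem~\ref{thm:A}, and the shifted case is
Theorem~\ref{thm:C}.

\subsection{Geometric method}

We write each polynomial in the form
\begin{equation}\label{eq:intro}
 \int_X\ctop(\cB)\prod_{k=1}^nc_{x_k}(\cF),
\end{equation}
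where $c_t$ is the Chern polynomial, $\cB$ and $\cF$ are globally generated, and
$X$ is a tower of bundles with homogeneous fibers.  A Bertini argument turns any
such expression into a smooth volume model.

The outer partition determines a tower of projective bundles carrying a vector
bundle $K$.  The inner partition determines a bundle $\cB$ on a variety of flags
in $K$.  For ordinary shapes this is the whole construction,
and~\eqref{eq:intro} evaluates to the Jacobi--Trudi determinant.

For shifted shapes we keep the same construction and choose, as a last step, a
Lagrangian subspace of $K\oplus K^*$ containing the flag.  Thus the parts of both
partitions enter only through ordinary flags, and no isotropic Schubert class has
to be identified.  Integration over the Lagrangian subspaces gives a sum over
sign choices.  All terms but one are homogeneous of degree zero in some nonempty
set of variables, so they do not affect the coefficient we need.  The remaining
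term is read off from the Cauchy identity.

\subsection{Relation to recent work and novelty}

\subsubsection{Earlier proofs.}
The idea of expressing these polynomials by products of Chern polynomials comes
from~\cite{ND}, which builds on Cid-Ruiz~\cite{CidRuiz}, and our bundles $\cF$
are pullbacks of the universal quotient bundles used there.  That proof
integrates over Richardson varieties.  It relies on
\begin{enumerate}[label=\textup{(\roman*)}]
\item the irreducibility and the classes of Richardson varieties, together with
Schubert duality;
\item the geometric Pieri rule in type~$A$, and in type~$C$ the presentation of
the ring of $Q$-functions and the Pfaffian Giambelli theorem for the Lagrangian
Grassmannian;
\item the operator theorem~\cite[Theorem~1.3]{GHMSW}, to remove a monomial shift;
\item Hironaka's theorem, to obtain a smooth model.
\end{enumerate}
We use none of these.  Apart from basic properties of Chern classes, our
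geometric tools are generic smoothness, Ehresmann's theorem, and the two general
integration formulas of Subsection~\ref{subsec:integration}.  We do not treat the
cycle transforms or the appendix of~\cite{ND}.

Zhang~\cite{Zhang} proved that $\cN(s_{\lambda/\mu})$ is Lorentzian by
specializing Schubert polynomials.  Nguyen-Dang--Wang~\cite{NDW} later realized
normalized Schubert, key, and Grothendieck polynomials, again using~(iii)
and~(iv).  These results concern type~$A$.

\subsubsection{General mechanisms.}
We claim no novelty for the statement of Theorem~\ref{thm:zero}; closely related
statements are proved with~(iii) and~(iv) in~\cite[Theorem~3.1]{ND}
and~\cite[Section~2]{NDW}.  Our direct proof combines two known ideas.  Twisting
by hyperplane classes of auxiliary projective spaces is a device of
Ross--Toma~\cite[Section~5]{RT}.  The equivalence of the components of a general
fiber is used by Huang--Huh--Micha\l ek--Wang--Wang~\cite[Lemma~2.6]{HHMWW} and
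also underlies~(iii).  We prove the easy complex case that we need.

\subsubsection{Towers and pushforward formulas.}
The tower in Section~\ref{sec:A} is that of Kempf--Laksov~\cite{KL}, and
Lemma~\ref{lem:tower} is a special case of the Gysin formulas of
Darondeau--Pragacz~\cite{DP}.  Pushforwards from Lagrangian bundles were studied
by Pragacz--Ratajski~\cite{PR}.  Lemma~\ref{lem:Q} is a coefficient form of the
formula of J\'ozefiak--Pragacz~\cite{JP}.  Buch~\cite[Section~6]{Buch} has
recently used towers of Grassmann bundles and a Lagrangian bundle to
desingularize Richardson varieties; we need no comparison between our towers and
those varieties.  The contribution of this note is the model of
Section~\ref{sec:C}, its direct evaluation, and the resulting short proof of
Theorem~\ref{thm:main}.

\subsection*{Organization.}
Section~\ref{sec:prelim} states the classical formulas that we use.
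Section~\ref{sec:zero} realizes~\eqref{eq:intro} on a zero locus.
Sections~\ref{sec:A} and~\ref{sec:C} treat ordinary and shifted shapes.

\section{Preliminaries}\label{sec:prelim}

We use two sets of variables, $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_l)$.
Power series in $x$ are handled one coefficient at a time.  The group
$\mathfrak S_l$ permutes the $y_i$, and we put
\[
 \Alt(f):=\sum_{w\in\mathfrak S_l}\sgn(w)\,w(f),
 \qquad
 \Delta:=y_1\cdots y_l\prod_{i<j}(y_i-y_j).
\]
Since $\Delta$ is alternating,
\begin{equation}\label{eq:alt}
 \Delta\sum_{w\in\mathfrak S_l}w(f)=\Alt(\Delta f).
\end{equation}

\subsection{Ordinary and shifted symmetric functions}

Set
\[
 h(t)=\sum_{j}h_jt^j:=\prod_{k=1}^n\frac1{1-x_kt},
 \qquad
 q(t)=\sum_{j}q_jt^j:=\prod_{k=1}^n\frac{1+x_kt}{1-x_kt}.
\]
For $\mu\subseteq\lambda$ with at most $l$ parts, the Jacobi--Trudi
identity~\cite[I, (5.4)]{Macdonald} reads
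\begin{equation}\label{eq:JT}
 s_{\lambda/\mu}(x)=\det\bigl(h_{\lambda_i-\mu_j-i+j}\bigr)_{i,j=1}^l.
\end{equation}

Let $\nu$ be a strict partition with $\ell(\nu)$ positive parts.  Then
$Q_\nu=2^{\ell(\nu)}P_\nu$, where $P_\nu(y)=0$ if $\ell(\nu)>l$, and otherwise
\begin{equation}\label{eq:P}
 P_\nu(y)=\frac1{(l-\ell(\nu))!}\sum_{w\in\mathfrak S_l}
 w\Biggl(y^\nu\prod_{\substack{i\leq\ell(\nu)\\ i<j\leq l}}
 \frac{y_i+y_j}{y_i-y_j}\Biggr).
\end{equation}
This is~\cite[III, (2.2)]{Macdonald} at $t=-1$.  The skew functions are defined
by $Q_\nu(x,z)=\sum_\mu Q_{\nu/\mu}(x)Q_\mu(z)$, with $z$ an infinite alphabet,
and by the same rule for $P$.  In particular,
\begin{equation}\label{eq:PQ}
 Q_{\lambda/\mu}=2^{\ell(\lambda)-\ell(\mu)}P_{\lambda/\mu}.
\end{equation}
The Cauchy identity is $\sum_\nu Q_\nu(x)P_\nu(y)=\prod_iq(y_i)$, summed over
strict $\nu$~\cite[III, Section~8]{Macdonald}.  Replacing $x$ by $(x,z)$ and
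comparing coefficients of $Q_\mu(z)$ gives
\begin{equation}\label{eq:Cauchy}
 \sum_\nu Q_{\nu/\mu}(x)P_\nu(y)=P_\mu(y)\prod_{i=1}^lq(y_i).
\end{equation}

\subsection{Two integration formulas}\label{subsec:integration}

We work in the rational cohomology of smooth complex projective varieties and
omit pullbacks from the notation.  We write $c_t(E)=\sum_jc_j(E)t^j$.  An integral
sees only the component of top degree.

Let $p:\PP(E)\to T$ be the bundle of lines in $E$, and let $\xi=c_1(\cO(1))$.  The
\emph{projective-bundle formula}~\cite[Sections~3.1--3.2]{Fulton} is
\begin{equation}\label{eq:proj}
 p_*(\xi^k)=[t^{k-\rank E+1}]\,c_t(E)^{-1}\qquad(k\geq0).
\end{equation}

Next, let $K$ be a bundle of rank $l$ on $T$, filtered by subbundles whose
successive quotients are line bundles with first Chern classes
$-y_1,\ldots,-y_l$.  Let $\mathrm{GL}_l$ act on a smooth projective variety
$\Phi$ on which the diagonal torus has finitely many fixed points, and let
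$\pi:X\to T$ be the bundle with fiber $\Phi$ associated with $K$.  Denote the
torus weight of the basis vector $e_i\in\C^l$ by $-y_i$ as well.  If $\gamma$ is
a polynomial in the Chern classes of bundles on $X$ induced by equivariant
bundles on $\Phi$, then the \emph{fixed-point formula} states that
\begin{equation}\label{eq:fixed}
 \pi_*\gamma=\sum_{p\in\Phi\text{ fixed}}
 \frac{\gamma(p)}{\text{product of the weights of the tangent space at }p}.
\end{equation}
Here $\gamma(p)$ is obtained by replacing Chern roots with the weights at $p$.
The sum is formed in $\Q(y)$; it is a polynomial, which is then evaluated in
$H^*(T)$.  This is the integration formula of Atiyah--Bott~\cite[Section~3]{AB}.
It applies because a Hermitian metric splits the filtration of $K$, so that $\pi$
is pulled back from the classifying space of the torus.

\section{A general zero-locus volume theorem}\label{sec:zero}

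\begin{theorem}[Zero-locus volume theorem]\label{thm:zero}
Let $\cB$ and $\cF$ be globally generated vector bundles on a smooth irreducible
projective variety $X$, and put
\[
 F(x):=\int_X\ctop(\cB)\prod_{k=1}^nc_{x_k}(\cF).
\]
Then $\cN(F)$ is a realizable volume polynomial over $\C$.  If $F\neq0$, it is
realized by basepoint-free divisors on a smooth irreducible projective variety.
\end{theorem}

\begin{proof}
The zero polynomial is realized with $\kappa=0$, so assume $F\neq0$.  Then $F$ is
homogeneous of degree $d=\dim X-\rank\cB$.  Let $\rho=\rank\cF$, let
$M=X\times(\PP^\rho)^n$, and let $H_k$ be the hyperplane class of the $k$th
projective space.  The bundle
\[
 \cG:=\cB\oplus\cF(H_1)\oplus\cdots\oplus\cF(H_n)
\]
on $M$ is globally generated, of rank $\dim M-d$.  Since
$\ctop(\cF(H_k))=\sum_jc_j(\cF)H_k^{\rho-j}$, integration over the projective
spaces gives
\begin{equation}\label{eq:numbers}
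 \int_M\ctop(\cG)\,H_1^{\alpha_1}\cdots H_n^{\alpha_n}
 =\int_X\ctop(\cB)\prod_kc_{\alpha_k}(\cF)=[x^\alpha]F.
\end{equation}
In particular $\ctop(\cG)\neq0$, so every section of $\cG$ has a zero.

Let $\Gamma=H^0(M,\cG)$ and $\cZ=\{(s,p)\in\Gamma\times M:s(p)=0\}$.  By global
generation, $\cZ$ is a vector bundle over $M$, hence smooth and irreducible.  The
projection $\cZ\to\Gamma$ is proper and surjective, and its fiber $Z_s$ is the
zero scheme of $s$.  By generic
smoothness~\cite[III, Corollary~10.7]{Hartshorne}, it restricts to a smooth map
$\cZ^\circ\to\Gamma^\circ$ over a dense Zariski-open set.  Fix
$s\in\Gamma^\circ$.  Then $Z_s$ is smooth of pure dimension $d$, and therefore
represents $\ctop(\cG)$~\cite[Section~14.1]{Fulton}.

Any two components $Z,Z'$ of $Z_s$ are homologous in $M$.  Indeed, $\cZ^\circ$ is
irreducible, so it contains a path from a point of $Z$ to a point of $Z'$.  By
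Ehresmann's theorem, the proper submersion $\cZ^\circ\to\Gamma^\circ$ is a
locally trivial fibration.  A trivialization along the image of the path moves
$Z$ onto $Z'$ inside $M$, and it preserves the complex orientations by
continuity.

Hence $\ctop(\cG)\cap[M]=\kappa[Z]$, where $Z$ is one component of $Z_s$ and
$\kappa$ is the number of components.  By~\eqref{eq:numbers} and the multinomial
theorem,
\[
 \cN(F)=\frac{\kappa}{d!}\int_Z(x_1H_1+\cdots+x_nH_n)^d.\qedhere
\]
\end{proof}

\section{Type A: flag towers and skew Schur polynomials}\label{sec:A}

The following construction serves for both types.  Fix integers
\[
 a_1>\cdots>a_l>0,\qquad b_1>\cdots>b_m>0,\qquad l\geq1,\quad 0\leq m\leq l.
\]
Let $V=\C^{a_1}$, with its standard flag $\C^1\subset\C^2\subset\cdots$.  Let $T$
be the variety of chains
\[
 0=K_{l+1}\subset K_l\subset\cdots\subset K_1=:K,
 \qquad \dim K_i/K_{i+1}=1,\qquad K_i\subseteq\C^{a_i}.
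\]
Given $K_{i+1}$, the choice of $K_i$ is that of a line in $\C^{a_i}/K_{i+1}$, a
space of dimension $a_i-l+i\geq1$.  So $T$ is a tower of projective bundles.  We
use the same letters for subspaces and their tautological bundles, and put
$y_i=-c_1(K_i/K_{i+1})$.

\begin{lemma}\label{lem:tower}
For every polynomial $f$, one has $\int_Tf(y)=[y^a]\,\Delta f$.
\end{lemma}

\begin{proof}
We have $c_t(\C^{a_i}/K_{i+1})^{-1}=\prod_{j>i}(1-ty_j)$.  By~\eqref{eq:proj},
pushing forward along the step that chooses $K_i$ sends $y_i^k$ to
\[
 [t^{k-a_i+l-i+1}]\prod_{j>i}(1-ty_j)
 =[y_i^{a_i}]\Bigl(y_i^k\cdot y_i\prod_{j>i}(y_i-y_j)\Bigr).
\]
Apply this for $i=1,\ldots,l$ in turn.
\end{proof}

Let $Y\to T$ be the bundle of flags
$0=U_0\subset U_1\subset\cdots\subset U_m\subseteq K$ with $\dim U_j=j$.  The
variety $Y$ is smooth, irreducible, and projective.  With $b_{m+1}:=1$, define
\[
 \cB:=\bigoplus_{j=1}^m(U_j^*)^{\oplus(b_j-b_{j+1})}.
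\]
Each $U_j^*$ is a quotient of the trivial bundle $V^*$, so $\cB$ is globally
generated.  Put $u_j=-c_1(U_j/U_{j-1})$.  Then $\ctop(U_j^*)=u_1\cdots u_j$, and
therefore
\begin{equation}\label{eq:B}
 \ctop(\cB)=u_1^{b_1-1}\cdots u_m^{b_m-1}.
\end{equation}
The torus-fixed points in the fiber of $Y\to T$ are the coordinate flags.  At the
standard one, $U_j=\langle e_1,\ldots,e_j\rangle$, the class $u_j$ takes the
value $y_j$, and the tangent weights are $y_i-y_j$ for $i\leq m$ and $i<j\leq l$.

\begin{theorem}[Ordinary shapes]\label{thm:A}
Let $\mu\subseteq\lambda$ be partitions with at most $l$ parts.  Take $m=l$,
$a_i=\lambda_i+l+1-i$, and $b_i=\mu_i+l+1-i$.  Then
\[
 s_{\lambda/\mu}(x)=\int_Y\ctop(\cB)\prod_{k=1}^nc_{x_k}(V/K).
\]
Consequently, Theorem~\ref{thm:main} holds for $s_{\lambda/\mu}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:fixed} and~\eqref{eq:B}, the pushforward of $\ctop(\cB)$ to $T$ is
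$\sum_ww(y^b/\Delta)=\Alt(y^b)/\Delta$.  By the Whitney formula,
$\prod_kc_{x_k}(V/K)=\prod_ih(y_i)$.  Lemma~\ref{lem:tower} now evaluates the
integral as
\[
 [y^a]\Alt(y^b)\prod_ih(y_i)
 =[y^a]\det\bigl(y_i^{b_j}h(y_i)\bigr)
 =\det(h_{a_i-b_j}),
\]
which is~\eqref{eq:JT}.  Since $V/K$ is globally generated,
Theorem~\ref{thm:zero} applies.
\end{proof}

\section{Type C: Lagrangian bundles and skew Schur
\texorpdfstring{$P/Q$}{P/Q}-functions}\label{sec:C}

Let $\mu\subseteq\lambda$ be strict partitions.  If $\lambda$ is empty, then both
skew functions equal $1$ and are realized by a point.  Otherwise put
\[
 l=\ell(\lambda),\qquad m=\ell(\mu),\qquad r=l-m.
\]

\subsection{A coefficient formula}

For $J\subseteq\{1,\ldots,l\}$, set
\[
 D_J:=\prod_{\substack{i<j\\ i,j\in J}}\frac{y_i-y_j}{y_i+y_j},
 \qquad
 D_{>k}:=D_{\{k+1,\ldots,l\}}.
\]
Let $R$ be the ring obtained from $\Q[y]$ by inverting all $y_i+y_j$ with $i<j$.
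It is stable under $\mathfrak S_l$.  Every $f\in R$ has a unique Laurent
expansion on the domain $|y_1|>\cdots>|y_l|>0$, and $[y^\lambda]f$ refers to this
expansion.  For a polynomial it is the usual coefficient.

\begin{lemma}\label{lem:vanish}
If $f\in R$ is homogeneous of degree zero in the variables $(y_j)_{j\in J}$ for
some nonempty set $J$, then $[y^\lambda]\Alt(f)=0$.
\end{lemma}

\begin{proof}
Multiplying the variables indexed by $w(J)$ by a common scalar of modulus one
preserves both $w(f)$ and the domain.  So every monomial in the expansion of
$w(f)$ has total degree zero in these variables.  But all $l$ exponents of
$y^\lambda$ are positive.
\end{proof}

\begin{lemma}\label{lem:Q}
One has
\[
 Q_{\lambda/\mu}(x)
 =\frac1{r!}\,[y^\lambda]\Alt\Bigl(y^\mu D_{>m}\prod_{i=1}^lq(y_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Since $D_{>0}$ is alternating, \eqref{eq:P} says that
\begin{equation}\label{eq:DP}
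 D_{>0}\,P_\nu(y)=\frac1{(l-k)!}\Alt(y^\nu D_{>k})
 \qquad(k=\ell(\nu)\leq l).
\end{equation}
If $k<l$, the coefficient of $y^\lambda$ in~\eqref{eq:DP} is zero, by
Lemma~\ref{lem:vanish} with $J=\{k+1,\ldots,l\}$.  If $k=l$, it is
$[y^\lambda]\Alt(y^\nu)=\delta_{\lambda\nu}$.  Now multiply~\eqref{eq:Cauchy} by
$D_{>0}$ and take the coefficient of $y^\lambda$.  The left side gives
$Q_{\lambda/\mu}(x)$.  The right side gives the stated expression,
by~\eqref{eq:DP} for $\nu=\mu$.
\end{proof}

\subsection{The Lagrangian bundle}

Form $T$, $Y$, and $\cB$ as in Section~\ref{sec:A}, with $a=\lambda$ and $b=\mu$.
Give $K\oplus K^*$ its standard symplectic form, and let $X\to Y$ parametrize the
Lagrangian subspaces $L$ with
\[
 U_m\subseteq L\subset K\oplus K^*.
\]
Equivalently, $L/U_m$ is Lagrangian in the symplectic bundle $U_m^\perp/U_m$ of
rank $2r$.  Thus $X\to Y$ is a bundle of Lagrangian Grassmannians, with relative
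tangent bundle $\Sym^2(L/U_m)^*$, and $X$ is smooth, irreducible, and projective.

Let $S$ be the inverse image of $L$ under the surjection
$K\oplus V^*\to K\oplus K^*$, and put $\cF:=S^*$.  As $S$ is a subbundle of the
trivial bundle $V\oplus V^*$, its dual $\cF$ is globally generated.  The exact
sequence $0\to(V/K)^*\to S\to L\to0$ gives
\begin{equation}\label{eq:F}
 c_t(\cF)=c_t(L^*)/c_t(K).
\end{equation}

\begin{theorem}[Shifted shapes]\label{thm:C}
With this notation,
\[
 P_{\lambda/\mu}(x)=\int_X\ctop(\cB)\prod_{k=1}^nc_{x_k}(\cF).
\]
Consequently, Theorem~\ref{thm:main} holds for $P_{\lambda/\mu}$ and
$Q_{\lambda/\mu}$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the integrand, written by means of~\eqref{eq:B} and~\eqref{eq:F}
in terms of the bundles $U_j$, $K$, and $L$.  We apply~\eqref{eq:fixed} to
$\pi:X\to T$.

The torus weights of $\C^l\oplus(\C^l)^*$ are distinct, so the fixed points of
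the fiber are the pairs $(U_\bullet,L)$ made of coordinate subspaces.  For
$J\subseteq\{m+1,\ldots,l\}$, let $p_J$ be the pair in which $U_\bullet$ is the
standard flag and
\[
 L=\langle e_i:i\notin J\rangle\oplus\langle e_j^*:j\in J\rangle.
\]
Each fixed point equals $w(p_J)$ for exactly $r!$ pairs $(w,J)$ with
$w\in\mathfrak S_l$.

Put $\varepsilon_i=-1$ for $i\in J$ and $\varepsilon_i=1$ for all other
$i\leq l$.  At $p_J$ the weights of $L^*$ are the $\varepsilon_iy_i$, so
$c_t(\cF)$ takes the value $\prod_i(1+t\varepsilon_iy_i)/(1-ty_i)$.  The
contribution of $p_J$ to~\eqref{eq:fixed} is therefore
\[
 C_J=\frac{\prod_{i\leq m}y_i^{\mu_i-1}\;\prod_{i\notin J}q(y_i)}
 {\prod_{i\leq m,\ i<j}(y_i-y_j)\;
  \prod_{m<i\leq j}(\varepsilon_iy_i+\varepsilon_jy_j)},
\]
and $\pi_*\gamma=\frac1{r!}\sum_{w,J}w(C_J)$.  Cancelling factors, we find
\begin{equation}\label{eq:CJ}
 \Delta C_J=\frac{(-1)^{|J|}}{2^r}\,y^\mu
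 \prod_{m<i<j}\frac{y_i-y_j}{\varepsilon_iy_i+\varepsilon_jy_j}\;
 \prod_{i\notin J}q(y_i).
\end{equation}
In the middle product, a factor with exactly one index in $J$ equals $\pm1$.
Hence $\Delta C_J$ has coefficients in $R$, and it involves the variables
$(y_j)_{j\in J}$ only through a factor $D_J$, which is homogeneous of degree
zero.  By Lemma~\ref{lem:vanish}, $[y^\lambda]\Alt(\Delta C_J)=0$ unless $J$ is
empty.  Lemma~\ref{lem:tower}, \eqref{eq:alt}, and Lemma~\ref{lem:Q} now give
\begin{align*}
 \int_X\gamma
 &=\frac1{r!}\sum_J[y^\lambda]\Alt(\Delta C_J)\\
 &=\frac1{2^r\,r!}\,[y^\lambda]\Alt\Bigl(y^\mu D_{>m}\prod_{i=1}^lq(y_i)\Bigr)
 =2^{-r}Q_{\lambda/\mu}(x).
\end{align*}
By~\eqref{eq:PQ}, this is $P_{\lambda/\mu}(x)$.  Theorem~\ref{thm:zero} realizes
$\cN(P_{\lambda/\mu})$, and replacing $\kappa$ by $2^r\kappa$ realizes
$\cN(Q_{\lambda/\mu})$ with the same variety and divisors.
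\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}[The shifted shape $(3,2)/(1)$]
Here $l=2$, $m=r=1$, and $\cB=0$, and $X$ is a tower of four $\PP^1$-bundles.
The fiber of $X\to T$ has four fixed points, and~\eqref{eq:CJ} gives
\[
 2\Delta\,\pi_*\gamma=(y_1-y_2)q(y_1)q(y_2)-y_1q(y_1)+y_2q(y_2).
\]
The last two terms come from $J=\{2\}$.  Each omits a variable, so neither
contains $y_1^3y_2^2$.  The first term yields
$P_{(3,2)/(1)}=\frac12(q_2^2-q_1q_3)$, which equals $2x_1x_2(x_1+x_2)^2$ when
$n=2$.
\end{example}

\end{document}
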